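\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Coherent systems of genus 0: a short proof]{A short proof of the existence theorem for coherent systems of genus 0 with two sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Lange and Newstead which decides when the projective line carries an $\alpha$-stable coherent system $(E,V)$ of given rank and degree with $\dim V=2$. The proof rests on one dimension count and the concavity of one function, and treats all values of $\alpha$ at once. We also recover the case $\dim V=1$ and the smoothness and irreducibility of the moduli spaces.
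\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $n$ and degree $d$ on $\PP^1$ and let $V$ be a $k$-dimensional subspace of $H^0(E)$. The pair $(E,V)$ is a {\it coherent system of type $(n,d,k)$}, and its {\it $\alpha$-slope}, for real $\alpha$, is
$$
\mu_\alpha(E,V)=\frac{d+k\alpha}{n}.
$$
Its {\it subsystems} are the pairs $(F,W)$ with $F$ a non-zero subbundle of $E$ and $W\subset V\cap H^0(F)$. It is {\it $\alpha$-stable} if all its proper subsystems have smaller $\alpha$-slope. We write $G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable systems of type $(n,d,k)$.

These spaces were first studied by Lange and Newstead \cite{LN1}, who proved that they are smooth and irreducible when non-empty. For $0<k<n$, define integers $a,t,b,m$ by
$$
d=na-t=(n-k)b+m,\qquad 0\le t<n,\quad 0\le m<n-k
$$
(so $b=a+l$ in the notation of \cite{LN1}). They found the necessary condition
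\begin{equation}\label{range}
\frac tk<\alpha<\frac d{n-k}-\frac{mn}{k(n-k)}
\end{equation}
for non-emptiness, and showed that it is sufficient for $k=1$. Their main theorem \cite[Theorem 5.4]{LN1} says that for $k=2$ the only further conditions are
\begin{equation}\label{extra}
d\ge\frac12n(n-2)+\frac32\qquad\mbox{and}\qquad (n,d)\ne(4,6).
\end{equation}

The difficulty lies in the subsystems $(F,W)$ with $\dim W=1$. In \cite{LN1}, a candidate $(E,V)$ is supplied by a theorem of Shatz \cite{Sh}, and these subsystems are treated in three cases according to the sign of $2\rk F-n$. Two of the cases use linear sections of a Segre variety, and the third uses codimension estimates in spaces of extensions. The same authors gave a simpler proof in \cite[section 6]{LN2}. It constructs stable systems for $\alpha$ just above $t/2$ and then crosses the critical values by means of the flips of \cite{BGMN}, using the estimates for flip loci developed earlier in \cite{LN2}. We know of no other proof; see \cite[section 2]{NT} for a survey.

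Our approach is to look at the quotients $E/s\cO\simeq\bigoplus\cO(c_i)$ for $0\ne s\in V$. Writing $\mu=\mu_\alpha(E,V)$, all the subsystems $(F,\langle s\rangle)$, whatever their rank, satisfy the stability condition as soon as
$$
\sum|c_i-\mu|<\mu.
$$
A general pencil $V$ avoids any given locus of codimension $2$ in $\PP(H^0(E))$, and this leaves at most two possibilities for $E/s\cO$. By concavity the inequality can then be checked at integer values of $\mu$, where it takes a few lines.

Section 2 fixes notation. Section 3 describes the general coherent system and contains the dimension count. The necessary conditions are obtained in section 4 and their sufficiency in section 5. No result of \cite{LN1} or \cite{LN2} is assumed. The existence theorems use only the splitting and cohomology of bundles on $\PP^1$ and the theorem on the dimension of fibres. The general theory of the moduli spaces enters only in Theorem 3.2, which is included for completeness and is not used afterwards.

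Throughout, $n\ge2$, $k\ge1$ and the ground field $\KK$ is algebraically closed.

\section{Preliminaries}

Given $\alpha$ and $(n,d,k)$, put $\mu=(d+k\alpha)/n$. Then \eqref{range} is just
\begin{equation}\label{ab}
a<\mu<b,\qquad\mbox{where}\quad a=\left\lceil\frac dn\right\rceil,\quad b=\left\lfloor\frac d{n-k}\right\rfloor .
\end{equation}
For a subsheaf $F\subset E$ and a subspace $W\subset V\cap H^0(F)$, put
$$
\Delta(F,W)=\deg F+\alpha\dim W-\mu\rk F .
$$
Thus $\alpha$-stability means that $\Delta<0$ on all proper subsystems. Since $\Delta(E,V)=0$, we have
\begin{equation}\label{quot}
\Delta(F,V)=\mu\rk(E/F)-\deg(E/F)\qquad\mbox{whenever } V\subset H^0(F).
\end{equation}

Any bundle $Q$ of rank $r$ on $\PP^1$ splits as $\bigoplus_{i=1}^r\cO(c_i)$. Writing $x^+=\max\{x,0\}$, we have
$$
h^1(\End Q)=\sum_{i,j}(c_i-c_j-1)^+ .
$$
This is $0$ exactly when the $c_i$ differ by at most $1$, and $Q$ is then said to be of {\it generic splitting type}. It is $1$ exactly when
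\begin{equation}\label{jump}
Q\simeq\cO(c+1)\oplus\cO(c)^{r-2}\oplus\cO(c-1)\quad\mbox{for some }c.
\end{equation}

A subsheaf $F$ of $Q$ inherits a filtration whose $i$-th quotient is a subsheaf of $\cO(c_i)$. Hence, for every real $x$,
\begin{equation}\label{sub}
\deg F-x\rk F\le\sum_i(c_i-x)^+ .
\end{equation}
In particular, subbundles of $Q$ have slope at most $\max c_i$. Dually, quotient bundles have slope at least $\min c_i$.

\section{The general coherent system}

We start with the standard consequences of stability. The {\it Brill-Noether number} is $\beta(n,d,k)=k(d+n-k)-n^2+1$.

\medskip
{\bf Lemma 3.1:} {\it If $(E,V)$ is $\alpha$-stable of type $(n,d,k)$, then $E$ is globally generated and $\beta(n,d,k)\ge0$.}

\medskip
{\it Proof}: Every endomorphism $f$ of $E$ preserving $V$ is a scalar. Indeed, after subtracting a scalar we may assume $\det f=0$. If $f\ne0$, then $\Delta$ is negative on $(\ker f,V\cap H^0(\ker f))$ and, as one sees by saturating, on $(f(E),f(V))$. This is absurd, because the two values add up to $\Delta(E,V)=0$.

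The projection of $E$ onto a line summand of negative degree would kill $V$, so there is no such summand. Hence $E$ is globally generated and $h^0(E)=d+n$. Moreover the kernel of
$$
H^0(\End E)\lra\Hom(V,H^0(E)/V)
$$
consists of the scalars, and $h^0(\End E)\ge\chi(\End E)=n^2$. So $n^2-1\le k(d+n-k)$. \hfill$\square$

\medskip
{\bf Theorem 3.2} \cite[Theorem 3.2]{LN1}{\bf :} {\it A non-empty $G(\alpha;n,d,k)$ is smooth and irreducible of dimension $\beta(n,d,k)$, and the bundle underlying its general point is of generic splitting type.}

\medskip
{\it Proof}: For smoothness we argue as in \cite{LN1}. By \cite[Proposition 3.10]{BGMN}, the moduli space is smooth of dimension $\beta(n,d,k)$ at $(E,V)$ if the Petri map $V\otimes H^0(E^*(-2))\to H^0(E\otimes E^*(-2))$ is injective. By Lemma 3.1 the source of this map is zero.

For irreducibility we use a familiar presentation (compare \cite{St}). For $c\ge0$ the kernel of $H^0(\cO(c))\otimes\cO\to\cO(c)$ is $\cO(-1)^c$. So every globally generated bundle of rank $n$ and degree $d$ is the cokernel $E_u$ of a point $u$ of the open set $U\subset\Hom(\cO(-1)^d,\cO^{n+d})$ of subbundle inclusions. As $H^0(E_u)=\KK^{n+d}$, the irreducible variety $U\times Gr(k,n+d)$ parametrises a family of coherent systems, which contains all the $\alpha$-stable ones by Lemma 3.1. Its $\alpha$-stable locus is open and maps onto $G(\alpha;n,d,k)$. The locus where $h^1(\End E_u)=0$ is also open and non-empty. Both remaining assertions follow. \hfill$\square$

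\medskip
For the rest of this section, $E$ is the bundle of generic splitting type of rank $n$ and degree $d\ge0$. It is globally generated. The next lemma is an instance of the classical principle that a splitting type $Q$ should occur in codimension $h^1(\End Q)$ (see for example \cite{La}). A similar count is made inside the moduli space in \cite[Proposition 3.5]{LN1}, for the quotient by all of $V$. The point here is to apply it also to the individual sections.

\medskip
{\bf Lemma 3.3:} {\it Let $0<q<n$. For a vector bundle $Q$, let $S(Q)\subset\Hom(\cO^q,E)$ be the set of injections with cokernel isomorphic to $Q$. Only finitely many of the $S(Q)$ are non-empty, and each of these is constructible of codimension at least $h^1(\End Q)$.}

\medskip
{\it Proof}: Suppose $S(Q)\ne\emptyset$. Then $Q$ is globally generated of rank $n-q$ and degree $d$, which allows finitely many splitting types. Consider the variety of pairs $(\varphi,\pi)$ for which
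$$
0\lra\cO^q\stackrel{\varphi}{\lra}E\stackrel{\pi}{\lra}Q\lra0
$$
is exact. It maps onto $S(Q)$ with fibres $\Aut Q$, and the non-empty fibres of its map to $\Hom(E,Q)$ are copies of $GL(q)$. So $S(Q)$ is constructible and
$$
\dim S(Q)\le h^0(E^*\otimes Q)+q^2-h^0(\End Q).
$$
Now $h^1(E^*\otimes Q)=0$, since $E^*\otimes Q$ is a quotient of $\End E$. The exact sequence therefore gives
$$
h^0(E^*\otimes Q)=\chi(\End Q)+q\chi(Q)=\chi(\End Q)+q\,(h^0(E)-q).
$$
Hence $\dim S(Q)\le q\,h^0(E)-h^1(\End Q)$. \hfill$\square$

\medskip
{\bf Proposition 3.4:} {\it Let $V\subset H^0(E)$ be a general subspace of dimension $k<n$. Then
\begin{itemize}
\item[(a)] every non-zero $s\in V$ is nowhere zero, and $h^1(\End(E/s\cO))<k$;
\item[(b)] $V\otimes\cO$ is a subbundle of $E$, with quotient of generic splitting type.
\end{itemize}}

\medskip
{\it Proof}: The sections vanishing at a given point have codimension $n$ in $H^0(E)$, so those vanishing somewhere have codimension at least $n-1\ge k$. Together with Lemma 3.3 for $q=1$, this shows that the sections violating (a) lie in a closed cone of codimension at least $k$. A general $V$ meets this cone only in $0$, which proves (a). By (a), the general map $\cO^k\to E$ is the inclusion of a subbundle, and (b) follows from Lemma 3.3 for $q=k$. \hfill$\square$

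\section{Necessary conditions}

In this section we exhibit the subsystems responsible for \eqref{range} and for the exception in \eqref{extra}. They are essentially those of \cite{LN1}, but we need no generality assumption on $(E,V)$.

\medskip
{\bf Proposition 4.1:} {\it Suppose $G(\alpha;n,d,k)\ne\emptyset$. Then $\mu>a=\lceil d/n\rceil$. If $k<n$, then also $\mu<b$.}

\medskip
{\it Proof}: Let $(E,V)$ be $\alpha$-stable. Some line summand $L$ of $E$ has degree at least $a$, and $\Delta(L,0)<0$ gives $\mu>a$.

Now let $k<n$. The subbundle generically generated by $V$ has rank at most $k$ and degree at least $0$. As $d\ge0$ by Lemma 3.1, the quotient of $E$ by this subbundle has slope at most $d/(n-k)$, and so has a line summand $M$ of degree at most $b$. For $F=\ker(E\to M)$, \eqref{quot} gives $\mu-b\le\Delta(F,V)<0$. \hfill$\square$

\medskip
{\bf Proposition 4.2:} {\it No coherent system $(E,V)$ of type $(4,6,2)$ is $\alpha$-stable.}

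\medskip
{\it Proof}: Since $\chi(E^*(1))=2$, there are linearly independent maps $f_1,f_2:E\to\cO(1)$. The quadratic form
$$
s\longmapsto f_1(s)\wedge f_2(s)\in\Lambda^2H^0(\cO(1))\simeq\KK
$$
on $V$ vanishes at some $s\ne0$. So a non-zero combination of $f_1,f_2$ kills $s$. Its kernel $N$ is a subbundle of rank $3$ and degree at least $5$. Let $L\subset N$ be the line subbundle containing $s$, and let $e\ge0$ be its degree. Then $N/L$ has a line summand of degree at least $(5-e)/2$, whose inverse image $F\subset N$ has rank $2$ and degree at least $(5+e)/2$. Thus $\deg F\ge3$ and $\mu_\alpha(F,\langle s\rangle)\ge(3+\alpha)/2=\mu$. \hfill$\square$

\section{Existence for $k=1$ and $k=2$}

Suppose that $k<n$ and that \eqref{ab} holds. Then $d/n<d/(n-k)$, so $d>0$ and Proposition 3.4 provides a coherent system $(E,V)$ of type $(n,d,k)$. We dispose first of its easy subsystems (compare \cite[Propositions 4.1 and 4.2]{LN1}).

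\medskip
{\bf Lemma 5.1:} {\it For this $(E,V)$, every proper subsystem $(F,W)$ with $W=0$ or $W=V$ has $\Delta(F,W)<0$.}

\medskip
{\it Proof}: The summands of $E$ have degree at most $a$, so $F$ has slope at most $a<\mu$. This settles the case $W=0$. If $W=V$, then $E/F$ is a non-zero quotient of $E/(V\otimes\cO)$, whose summands have degree at least $b$. So $E/F$ has slope at least $b>\mu$, and \eqref{quot} applies. \hfill$\square$

\medskip
When $k=1$ there are no other subsystems. With Proposition 4.1, this gives

\medskip
{\bf Theorem 5.2} \cite[Theorem 5.1]{LN1}{\bf :} {\it $G(\alpha;n,d,1)$ is non-empty precisely when $t<\alpha<(d-mn)/(n-1)$.} \hfill$\square$

\medskip
For $k=2$ we need the inequality announced in the introduction.

\medskip
{\bf Lemma 5.3:} {\it Let $k=2$ and $n\ge3$, and assume \eqref{extra}. Suppose that $Q=\bigoplus_{i=1}^{n-1}\cO(c_i)$ has degree $d$ and that $h^1(\End Q)\le1$. Then
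$$
g(x):=x-\sum_i|c_i-x|>0\qquad\mbox{for }a<x<b.
$$}

{\it Proof}: We may assume $a<b$. Since $g$ is concave, it is enough to show that $g(j)\ge0$ for all integers $j\in[a,b]$, with strict inequality for at least one of them. Note that such a $j$ satisfies $d/n\le j\le d/(n-2)$.

If all $c_i\ge j$, then $g(j)=nj-d$. If all $c_i\le j$, then $g(j)=d-(n-2)j$. Otherwise $Q$ has the form \eqref{jump} with $c=j$, so that $d=(n-1)j$ and $g(j)=j-2$. In this last case the inequality $2d>(n-1)^2$ from \eqref{extra} gives $2j\ge n$. So $j\ge2$, and $j=2$ forces $(n,d)=(3,4)$, because $(4,6)$ is excluded.

Thus $g(j)\ge0$ in all cases, with equality only if
$$
j=\frac dn,\qquad j=\frac d{n-2}\qquad\mbox{or}\qquad(n,d,j)=(3,4,2).
$$
For $(n,d)=(3,4)$ we have $[a,b]=[2,4]$ and $g(3)>0$. For any other $(n,d)$, the vanishing of both $g(a)$ and $g(a+1)$ would give $\frac d{n-2}-\frac dn=1$, that is $2d=n(n-2)$, contrary to \eqref{extra}. \hfill$\square$

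\medskip
{\bf Theorem 5.4} \cite[Theorem 5.4]{LN1}{\bf :} {\it For $n\ge3$, the space $G(\alpha;n,d,2)$ is non-empty precisely when
$$
\frac t2<\alpha<\frac d{n-2}-\frac{mn}{2(n-2)},\qquad d\ge\frac12n(n-2)+\frac32
$$
and $(n,d)\ne(4,6)$.}

\medskip
{\it Proof}: The second condition says that $\beta(n,d,2)\ge0$. So the three conditions are necessary by Proposition 4.1, Lemma 3.1 and Proposition 4.2 respectively.

Assume now that they hold, and take $(E,V)$ as in Proposition 3.4. By Lemma 5.1, only the subsystems $(F,\langle s\rangle)$ with $0\ne s\in V$ remain to be checked. Write $E/s\cO\simeq\bigoplus_{i=1}^{n-1}\cO(c_i)$, so that
$$
\sum(c_i-\mu)=d-(n-1)\mu=\mu-2\alpha .
$$
The subsheaf $F/s\cO$ has degree $\deg F$ and rank $\rk F-1$. Applying \eqref{sub} to it and using $2y^+=y+|y|$, we find
$$
2\Delta(F,\langle s\rangle)\le2\alpha-2\mu+2\sum(c_i-\mu)^+=\sum|c_i-\mu|-\mu .
$$
By Proposition 3.4(a) and Lemma 5.3, the right hand side is negative. Hence $(E,V)$ is $\alpha$-stable. \hfill$\square$

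\medskip
{\bf Remark 5.5:} (a) The exception $(n,d)=(4,6)$ is visible in Lemma 5.3. For $Q=\cO(3)\oplus\cO(2)\oplus\cO(1)$, the function $g$ vanishes identically on $[a,b]=[2,3]$.

(b) Proposition 3.4(b) takes the place of the theorem of Shatz used in \cite{LN1}. For a complete description of the splitting types which occur in short exact sequences on $\PP^1$, see \cite{LL}.

\medskip
The case $n=k=2$ also follows by choosing a pencil which avoids a locus of codimension $2$. As before, $d=2a-t$ with $t\in\{0,1\}$.

\medskip
{\bf Proposition 5.6} \cite[Proposition 5.6]{LN1}{\bf :} {\it $G(\alpha;2,d,2)$ is non-empty precisely when $d\ge3$ and $\alpha>t/2$.}

\medskip
{\it Proof}: Here $\mu=\frac d2+\alpha$. If $(E,V)$ is $\alpha$-stable, then $\alpha>t/2$ by Proposition 4.1 and $d\ge2$ by Lemma 3.1. The determinant of $V\otimes\cO\to E$ therefore has a zero. So some non-zero $s\in V$ has a zero, and lies in a line subbundle of degree at least $1$. Stability gives $1+\alpha<\mu$, that is $d\ge3$.

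Conversely, let $\alpha>t/2$ and let $E$ be of generic splitting type and degree $d\ge3$. The sections vanishing on a given effective divisor of degree $2$ have codimension $4$, so those vanishing on some such divisor form a cone of codimension at least $2$. A general pencil $V$ meets this cone only in $0$ and generates $E$ generically. A subsystem $(L,W)$ of rank $1$ with $W\ne0$ then has $\deg L\le1$ and $\dim W=1$, so its $\alpha$-slope is at most $1+\alpha<\mu$. The other proper subsystems are of the form $(L,0)$ or $(E,W)$, and satisfy the stability condition because $\mu>a$ and $\alpha>0$. \hfill$\square$

\end{document}
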